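\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{$h$-vectors of Gorenstein polytopes via parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruns and R\"omer proved that the conditions of the $g$-theorem hold
for the Ehrhart $h$-vector of every Gorenstein polytope admitting a
regular unimodular triangulation. We give a short proof that covers
all integrally closed Gorenstein polytopes and does not use the
$g$-theorem. It simplifies an argument of Hibi and Miyashita in
characteristic $2$. The monoid algebra is graded by the parities of
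the exponents, the squares of generic parameters generate a
homogeneous ideal for this grading, and the theorem follows from the
degree of the socle modulo that ideal.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subseteq\R^{n-1}$ be a polytope with integral vertices, let
$C(P)\subseteq\R^n$ be the cone over $P\times\{1\}$, and put
$E(P)=C(P)\cap\Z^n$. For a field $K$, the monoid algebra $K[E(P)]$
has the monomials $X^a$, $a\in E(P)$, as a basis, and it is graded by
the last coordinate of $a$. Its Hilbert series is the \emph{Ehrhart
series}
$$
\sum_{m\ge0}|mP\cap\Z^{n-1}|\,t^m
=\frac{h_0+h_1t+\dots+h_dt^d}{(1-t)^r},
\qquad r=\dim P+1,\quad h_d\ne0,
$$
and $(h_0,\dots,h_d)$ is the \emph{$h$-vector} of $P$.

A graded algebra over a field is \emph{standard} if it is generated
by finitely many elements of degree $1$. When $K[E(P)]$ is standard,
$P$ is called \emph{integrally closed} and the algebra is denoted by
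$K[P]$. An \emph{$M$-sequence} is the Hilbert function of an artinian
standard graded algebra. This notion does not depend on the field,
since one can always pass to a monomial initial ideal
\cite[4.2.10]{BH}.

Athanasiadis \cite{AT} proved Stanley's conjecture that the Birkhoff
polytope has a unimodal $h$-vector. Bruns and R\"omer
\cite[Theorem~1]{BR} extended his result by proving the following
theorem for polytopes with a regular unimodular triangulation.

\begin{thm}\label{main}
Suppose that $P$ has a regular unimodular triangulation or, more
generally, that $P$ is integrally closed. If $K[P]$ is Gorenstein,
then
$$
(1,\ h_1-h_0,\ \dots,\ h_{\lfloor d/2\rfloor}-h_{\lfloor d/2\rfloor-1})
$$
is an $M$-sequence. In particular,
$1=h_0\le h_1\le\dots\le h_{\lfloor d/2\rfloor}$.
\end{thm}

Bruns and R\"omer modify the triangulation, project $P$ onto a
reflexive polytope, and construct a simplicial polytope with the same
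$h$-vector. They then apply the $g$-theorem, which Stanley
\cite{ST80} derived from the hard Lefschetz theorem. Another passage
to simplicial spheres was found by Liu and Tang \cite{LT}, who sort
lattice points by a congruence modulo $2$.

The integrally closed case was announced by Adiprasito, Papadakis,
Petrotou and Steinmeyer \cite{APPS} and proved in \cite{APP}; see
\cite{AKOPP1,AKOPP2} for further proofs and generalizations. These
papers follow the idea of Papadakis and Petrotou \cite{PP} to study
squares modulo generic parameters in characteristic $2$, and they
rest on identities for the volume map. The simplest proof known to
us, and the one closest to ours, is contained in the work of Hibi and
Miyashita \cite{HM} on nearly Gorenstein rings. It combines
differentiation with respect to the coefficients of the parameters, a
Frobenius splitting compatible with the canonical ideal, and the
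duality between the artinian reductions of the ring and of that
ideal.

The contribution of this note is a simpler proof. We keep the first
step of Hibi and Miyashita, which is to multiply by the product of
the parameters and so to land in the ideal $J$ generated by their
squares. But we apply the Gorenstein hypothesis to $J$ itself, where
it is only needed for the degree of the socle. The rest is a
comparison of homogeneous components in a grading by parity.
Derivations, the compatibly split canonical ideal and the duality
pairing no longer occur. Remark \ref{compare} gives the details of
the comparison.

The argument is carried out in Section \ref{algebras}. In Section
\ref{polytopes} we deduce Theorem \ref{main} and observe that the
same lines prove the $M$-sequence condition for simplicial spheres.
The proof of Theorem \ref{main} quotes only textbook commutative
algebra, for which our reference is Bruns--Herzog \cite{BH}.

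\section{Monoid algebras in characteristic $2$}\label{algebras}

Throughout this section $P$ is integrally closed and $K[P]$ is
Gorenstein. Let $V$ be the set of elements of degree $1$ in $E(P)$.
We choose indeterminates $z_{ia}$ for $i=0,\dots,r$ and $a\in V$, let
$L$ be the field of rational functions in them over $\F_2$, and put
$R=L[P]$. In $R$ we consider the linear forms
$$
\theta_i=\sum_{a\in V}z_{ia}X^a,\qquad i=0,\dots,r,
$$
and the ideals
$$
I=(\theta_1,\dots,\theta_r),\qquad J=(\theta_1^2,\dots,\theta_r^2).
$$

We need three standard facts. The first is due to Hochster, Danilov
and Stanley.
\begin{itemize}
\item[(a)] Over every field $F$ the algebra $F[E(P)]$ is
Cohen--Macaulay of dimension $r$. It is Gorenstein exactly when the
lattice points in the relative interior of $C(P)$ form a translate of
$E(P)$ \cite[6.3.5]{BH}.
\item[(b)] A standard graded algebra over an infinite field has a
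system of parameters consisting of linear forms \cite[1.5.17]{BH}.
\item[(c)] In a standard graded Gorenstein algebra every homogeneous
system of parameters is a regular sequence, and the residue class
ring has a socle of dimension $1$ \cite[2.1.2, 3.1.19, 3.2.10]{BH}.
(The socle is the annihilator of the maximal ideal.)
\end{itemize}
They enter only through the following lemma.

\begin{lem}\label{standard}
With the notation above:
\begin{enumerate}
\item The Hilbert series of $R/I$ is $h(t)=h_0+h_1t+\dots+h_dt^d$.
\item If $f\in R_j\setminus J$ and $j<d+r$, then $fX^a\notin J$ for
some $a\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
The criterion in (a) does not involve the field, so $R$ is Gorenstein
of dimension $r$. Moreover, $\theta_1,\dots,\theta_r$ is a system of
parameters. Indeed, in the monomial bases the map
$$
(R_{m-1})^r\to R_m,\qquad (f_1,\dots,f_r)\mapsto\sum_{i=1}^r\theta_if_i,
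$$
is given by a matrix of polynomials in the $z_{ia}$. For large $m$
some specialization of this matrix over $\overline{\F}_2$ is
surjective by (b), and hence the map itself is surjective.

Thus (c) applies to both $I$ and $J$, and the Hilbert series of $R/I$
and $R/J$ are $h(t)$ and $(1+t)^rh(t)$. The highest nonzero component
of $R/J$ has degree $d+r$. It lies in the socle, and by (c) it is the
whole socle. This gives (ii), because the $X^a$, $a\in V$, generate
the maximal ideal.
\end{proof}

Theorem \ref{main} will follow from a weak Lefschetz property of
$R/I$.

\begin{thm}\label{lefschetz}
Multiplication by $\theta_0$ maps $(R/I)_k$ injectively to
$(R/I)_{k+1}$ whenever $2k<d$.
\end{thm}

For its proof we equip $R$ with a second grading, whose degrees we
call \emph{parities}.

\begin{lem}\label{parity}
The ring $R$ has a grading by a group $(\Z/2\Z)^N$ such that:
\begin{enumerate}
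\item the elements of parity $0$ are exactly the squares;
\item the elements $z_{0a_0}\cdots z_{ra_r}X^{a_0+\dots+a_r}$, where
$(a_0,\dots,a_r)\in V^{r+1}$, are homogeneous of pairwise different
parities.
\end{enumerate}
\end{lem}

\begin{proof}
The squares in $L$ form the subfield $L_0$ generated by the
$z_{ia}^2$, and the squarefree monomials $z^\nu$ in the $z_{ia}$ are
a basis of $L$ over $L_0$. So the products $z^\nu X^b$, $b\in E(P)$,
are a basis of $R$ over $L_0$. Give the elements of $L_0z^\nu X^b$
the parity $(\nu,b)$ modulo $2$. Parities add under multiplication,
so this defines a grading, and it satisfies (ii).

If $b\in\Z^n$ and $2b\in E(P)$, then $b\in E(P)$, since $C(P)$ is a
cone. Hence the elements of parity $0$ are the sums
$\sum c_b^2X^{2b}=\bigl(\sum c_bX^b\bigr)^2$ with $c_b\in L$ and
$b\in E(P)$. This is (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lefschetz}]
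Let $u\in R_k\setminus I$. Then $u^2\notin J$. For if
$u^2=\sum_{i=1}^r\theta_i^2f_i$, we can replace each $f_i$ by its
component of parity $0$, which is a square $v_i^2$. This gives
$(u-\sum\theta_iv_i)^2=0$, and so $u\in I$ because $R$ is reduced.

Since $2k+r<d+r$, we can apply Lemma \ref{standard}(ii) successively
in the degrees $2k,\dots,2k+r$. Hence
$u^2X^{a_0+\dots+a_r}\notin J$ for some $a_0,\dots,a_r\in V$. In other
words, at least one summand of
$$
u^2\theta_0\theta_1\cdots\theta_r
=\sum_{(a_0,\dots,a_r)\in V^{r+1}}
u^2z_{0a_0}\cdots z_{ra_r}X^{a_0+\dots+a_r}
$$
lies outside $J$. The summands have pairwise different parities, and
$J$ is homogeneous for the parity grading, being generated by
squares. Therefore $u^2\theta_0\theta_1\cdots\theta_r\notin J$. As
$\theta_1\cdots\theta_rI\subseteq J$, it follows that
$\theta_0u\notin I$.
\end{proof}

\begin{rem}\label{compare}
The implication
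$$
\theta_0u^2\in I\quad\Longrightarrow\quad u^2R_{r+1}\subseteq J,
$$
which underlies the second paragraph of the proof, is due to Hibi and
Miyashita. They obtain it, in a more general form, by $r+1$
differentiations \cite[proof of Lemma 3.3]{HM}. Then they choose, by
duality, an element that pairs nontrivially with $u$, check a
divisibility condition on its square, and use a Frobenius splitting
preserving the canonical ideal to show that the pairing vanishes
after all \cite[Section 2 and Proposition 3.5]{HM}. In our proof
Lemma \ref{standard}(ii) replaces this return to $R/I$ and its dual.
All that remains of the splitting is the familiar fact that
$u^2\in J$ implies $u\in I$, and the grading that proves it also does
the work of the derivations.
\end{rem}

\section{Gorenstein polytopes}\label{polytopes}

It remains to translate Theorem \ref{lefschetz} into a statement on
$h$-vectors.

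\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $P$ has a unimodular triangulation. Each
$b\in E(P)$ is a nonnegative linear combination of the vectors
$(s,1)$, where $s$ runs through the vertices of one of its simplices.
These vectors are a basis of a direct summand of $\Z^n$, so the
coefficients are integers. Thus $P$ is integrally closed, and Section
\ref{algebras} applies under either hypothesis.

By Lemma \ref{standard}(i) and Theorem \ref{lefschetz}, the standard
graded $L$-algebra $S=R/(\theta_0,\dots,\theta_r)$ satisfies
$$
\dim_LS_0=h_0=1,\qquad
\dim_LS_i=h_i-h_{i-1}\quad\text{for }1\le i\le\lfloor d/2\rfloor.
$$
So the vector in the theorem is the Hilbert function of
$S/S_{>\lfloor d/2\rfloor}$. In particular its entries are
nonnegative.
\end{proof}

\begin{rem}
We have not used that the socle of $R/J$ has dimension $1$, only that
it is concentrated in a single degree. Therefore the proof also works
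if $K[P]$ is level, that is, if its canonical module is generated in
one degree. This property is again independent of $K$ by
\cite[6.3.5]{BH}. The level case was treated in \cite{APP} by means
of the volume map.
\end{rem}

Finally, the part of the $g$-theorem on which \cite{BR} relies is
itself a consequence of the argument. It is due to Stanley
\cite{ST80} for boundaries of simplicial polytopes, and to Adiprasito
\cite{AD} and Papadakis and Petrotou \cite{PP} for spheres.

\begin{cor}
If $\Delta$ is a simplicial sphere of dimension $r-1$ with $h$-vector
$(h_0,\dots,h_r)$, then
$(1,h_1-h_0,\dots,h_{\lfloor r/2\rfloor}-h_{\lfloor r/2\rfloor-1})$
is an $M$-sequence.
\end{cor}

\begin{proof}
Let $1,\dots,n$ be the vertices of $\Delta$. Replace $E(P)$ by the
set of all $b\in\N^n$ whose support is a face, $V$ by the set of unit
vectors, and $R$ by the Stanley--Reisner ring $L[\Delta]$. Over every
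field the Stanley--Reisner ring of $\Delta$ is reduced, standard
graded and Gorenstein of dimension $r$, with Hilbert series
$(h_0+\dots+h_rt^r)/(1-t)^r$ and $h_r=1$
\cite[Sections 5.1 and 5.6]{BH}. This takes the place of (a). Since
$b$ and $2b$ have the same support, Lemma \ref{parity} remains true.
The proofs of Lemma \ref{standard} and Theorem \ref{lefschetz} and
the passage to $S$ now apply without change, with $d=r$.
\end{proof}

\end{document}
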